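\documentclass{amsart}

\usepackage{hyperref}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ant}{Ant}
\DeclareMathOperator{\tp}{top}

\newcommand{\step}[1]{\medskip\noindent\textit{#1.}}

\title[Extremality of topological singular sets]{Extremality of topological singular sets in geodesically complete spaces with curvature bounded above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujioka proved, under an openness assumption, that the complement of the set of $k$-manifold points in a GCBA space is extremal, and asked whether the assumption can be dropped.
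We show that it can be dropped exactly when $k\le2$.
For every $k$ and with no assumption, this singular set is strongly extremal away from a subset of codimension at least two in it.
The codimension is optimal, and the spaces showing this have no nontrivial extremal subsets at all.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a finite-dimensional Alexandrov space with curvature bounded below, topological singularities are visible in the metric: by Perelman and Petrunin \cite{PP}, the non-manifold points form an extremal subset.
Fujioka \cite{F:ext} carried the notion of extremality over to GCBA spaces.
These are the separable, locally compact, locally geodesically complete spaces with curvature bounded above, whose structure theory is due to Lytchak and Nagano \cite{LN:geod}, \cite{LN:top}.
In this paper we study how much of the result of Perelman and Petrunin survives there.

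Let $\Sigma_p$ be the space of directions at a point $p$, and let $q'_p\in\Sigma_p$ be the direction to a nearby point $q$.
For $\xi\in\Sigma_p$, the set $\Ant(\xi)$ consists of the \textit{antipodes} of $\xi$, the directions at distance $\pi$ from it.
We call $\xi$ \textit{regular} if $\Ant(\xi)$ lies in an open ball of radius $\pi/2$.
A \textit{tripod} consists of three pairwise antipodal directions.
A regular direction belongs to no tripod.

\begin{dfn}\label{dfn:ext}
Let $E$ be a closed subset of a GCBA space and $p\in E$.
A \textit{normal direction} of $E$ at $p$ is a direction $q'_p$, where $q\neq p$ lies in a tiny ball containing $p$ and $\dist_q|_E$ has a local minimum at $p$.
The set $E$ is \textit{extremal} if none of its normal directions is regular, and \textit{strongly extremal} if each of them belongs to a tripod.
The point $p$ is \textit{exceptional} if some normal direction at $p$ belongs to no tripod.
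\end{dfn}

Since $q$ may be moved toward $p$ along the shortest path, the first two notions agree with \cite[Definitions 1.1, 3.1]{F:ext}.
A closed set is strongly extremal precisely when it has no exceptional point.

For a GCBA space $X$ and $k\ge1$, write $X^k_{\tp}$ for the set of $k$-manifold points, and $X^k_{\hom}$ for the set of points $p$ with $\Sigma_p$ homotopy equivalent to $\mathbb S^{k-1}$.
By \cite[Theorem 1.1]{LN:top}, the first set is the interior of the second.
Fujioka \cite[Theorem 1.2]{F:ext} proved that $X\setminus X^k_{\tp}$ is extremal if $X^k_{\hom}$ is open.
This assumption can fail, as an example of Lytchak shows \cite[Example 1.4]{F:ext}, and Fujioka asked whether $X\setminus X^k_{\tp}$ is always extremal \cite[Question 1.5]{F:ext}.

Our main theorem needs no openness assumption.
A set is \textit{countably $j$-rectifiable} if it is a countable union of sets bi-Lipschitz equivalent to subsets of $\mathbb R^j$.
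For $j<0$ this means that it is empty.

\begin{thm}\label{thm:main}
Let $X$ be a GCBA space, $k\ge1$, and $N$ the set of exceptional points of $E=X\setminus X^k_{\tp}$.
\begin{enumerate}
\item $N$ is countably $(k-3)$-rectifiable.
\item If $\mathcal H^{m+1}(E)=0$ for an integer $m\ge1$, then $N$ is countably $(m-2)$-rectifiable.
\item A point $p\in N$ lies in $X^k_{\hom}$ if $E$ has a regular normal direction at $p$, or if $\mathcal H^{k-1}(E)=0$.
\end{enumerate}
\end{thm}

In terms of Hausdorff dimension, (1) and (2) give
\begin{equation}\label{eq:bound}
\dim N\le\min\{k-1,\dim E\}-2,
\end{equation}
with $N=\emptyset$ when the right-hand side is negative.
The first alternative in (3) is what Fujioka's argument establishes.
We include a short proof, so that Theorem \ref{thm:main} contains his theorem.

\begin{cor}\label{cor:main}
The set $E=X\setminus X^k_{\tp}$ is strongly extremal in each of the following cases:
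\begin{enumerate}
\item $k\le2$, whatever the dimension of $X$;
\item $\mathcal H^2(E)=0$;
\item $X^k_{\hom}$ is open and $\mathcal H^{k-1}(E)=0$.
\end{enumerate}
\end{cor}

The next theorem shows that \eqref{eq:bound} is attained in all dimensions, even for ordinary extremality.

\begin{thm}\label{thm:ex}
For any integers $2\le m<k$ and any $\varepsilon>0$, there is a proper, geodesically complete, purely $k$-dimensional CAT(0) space $X$ with the following properties.
\begin{enumerate}
\item $E=X\setminus X^k_{\tp}$ is isometric to the product of a plane sector and $\mathbb R^{m-2}$.
\item At every point of the edge $\{\text{vertex}\}\times\mathbb R^{m-2}$, the set $E$ has a normal direction whose antipodes lie in a ball of radius less than $\varepsilon$.
\item The only extremal subsets of $X$ are $\emptyset$ and $X$.
\end{enumerate}
\end{thm}

Thus Fujioka's question has an affirmative answer exactly when $k\le2$.
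By (2) and (3), the failure for $k\ge3$ is repaired neither by lowering the threshold $\pi/2$ nor by enlarging $E$ to a proper closed subset.
In contrast, an Alexandrov space without nontrivial extremal subsets is a manifold \cite[3.8]{PP}.

\begin{rem}
The examples start from a folding construction.
Cavallucci and Sambusetti \cite[Theorem F]{CS} identify two segments issuing from the vertex of a flat cone of angle $4\pi$, and obtain non-manifolds converging to a manifold.
A similar identification occurs in Ontaneda \cite{O}.
We fold in the space of directions instead.
This creates a closed geodesic shorter than $2\pi$, but the defect is small enough to be removed by a slight rescaling.
\end{rem}

The proof of Theorem \ref{thm:main} rests on a sphere theorem for CAT(1) spaces in which one given point belongs to no tripod (Section \ref{sec:dir}).
It should be compared with \cite[Theorem 1.5]{LN:top}, where all tripods are excluded.
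We apply it along the fibers of strainer maps, to show that the singular set continues in a direction forbidden by the local minimum.
We leave one point open.

\begin{ques}
Is $N$ always contained in $X^k_{\hom}$?
If so, the measure assumption in Corollary \ref{cor:main}(3) could be omitted.
\end{ques}

\step{Organization}
Section \ref{sec:pre} states the results we quote and proves some topological lemmas.
Theorem \ref{thm:ex} is proved in Section \ref{sec:ex}.
Section \ref{sec:dir} contains the sphere theorem, and Section \ref{sec:exc} the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

We write $|pq|$ for distances, $B(p,r)$ and $\bar B(p,r)$ for open and closed balls, and $\lambda X$ for a rescaled space.
A \textit{geodesic} is a locally shortest path of unit speed.
Coefficients are integers unless stated otherwise.
A \textit{homology $n$-manifold} is a Euclidean neighborhood retract (ENR) with the local homology of $\mathbb R^n$.
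Such spaces satisfy Poincar\'e duality \cite[Chapter V]{Br}, and are manifolds when $n\le2$.

\subsection{GCBA spaces}

A \textit{GCAT($\kappa$) space} is a separable, locally compact, geodesically complete CAT($\kappa$) space.
A \textit{tiny ball} in a GCBA space of curvature $\le\kappa$ is a ball of radius $r<\min\{1,\pi/(100\sqrt\kappa)\}$ whose concentric closed $10r$-ball is compact and CAT($\kappa$).
Here $\pi/\sqrt\kappa=\infty$ if $\kappa\le0$.

Compact GCAT(1) spaces are assumed to have more than one point, and their metrics are truncated at $\pi$.
In such a space $\Sigma$, geodesics of length at most $\pi$ are shortest paths, and open balls of radius at most $\pi$ are contractible.
By \cite[Lemma 4.1]{F:nc},
\begin{equation}\label{eq:sym}
\max_{\bar\xi\in\Ant(\xi)}|\bar\xi\zeta|=\max_{\bar\zeta\in\Ant(\zeta)}|\xi\bar\zeta|\qquad(\xi,\zeta\in\Sigma).
\end{equation}
We regard $\Sigma$ as the unit sphere of its Euclidean cone $C(\Sigma)$, with vertex $o$, and put $\langle s\xi,t\zeta\rangle=st\cos|\xi\zeta|$.

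The following facts hold in a GCBA space $X$.

\begin{enumerate}
\item[(G1)]
$\Sigma_p$ is a compact GCAT(1) space, and each of its points has the form $q'_p$.
As $\lambda\to\infty$, the spaces $(\lambda X,p)$ converge to $T_p=C(\Sigma_p)$, and the functions $\lambda(\dist_q-|pq|)$ converge to $-\langle\cdot,q'_p\rangle$ \cite[Section 5]{LN:geod}.
Also $H_*(X,X\setminus\{p\})\cong\tilde H_{*-1}(\Sigma_p)$ \cite{Kr}.
\item[(G2)]
If $p_i\to p$, a subsequence of $\Sigma_{p_i}$ converges to a compact GCAT(1) space $\Sigma_\infty$.
By upper semicontinuity of angles and extendability of geodesics, $q'_p\mapsto\lim q'_{p_i}$ defines a surjective $1$-Lipschitz map $\Sigma_p\to\Sigma_\infty$ \cite[Section 5]{LN:geod}.
For large $i$, the spaces $\Sigma_{p_i}$ and $\Sigma_\infty$ are homotopy equivalent \cite[Theorem A]{Pe}.
\item[(G3)]
Under convergence of compact CAT($\kappa$) spaces, a limit of open balls that are homology $k$-manifolds is a homology $k$-manifold \cite[Lemma 3.3]{LN:top}.
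\item[(G4)]
If $X$ is a homology manifold, its non-manifold points form a locally finite set.
If $X$ is connected and is not a manifold, it contains an isometrically embedded compact tree other than an interval \cite[Theorems 1.2, 1.4]{LN:top}.
\end{enumerate}

\begin{lem}\label{lem:tripod}
If $\Sigma_p$ contains no tripod, then $p$ is a manifold point.
\end{lem}

\begin{proof}
By (G2), $\Sigma_x$ contains no tripod for $x$ near $p$.
Apply (G4) to a small ball around $p$.
\end{proof}

\subsection{Strainer maps}

An $(s,\delta)$-strainer map is a map $F=(\dist_{a_1},\dots,\dist_{a_s})$, defined on an open subset of a tiny ball, such that the directions to the $a_j$ are almost an orthonormal basis of a Euclidean factor of each tangent cone.
For $s=0$ it is constant.
We need only the properties below; see \cite[Theorem 1.6, Sections 7--9]{LN:geod} and \cite[Section 5]{LN:top}.
Let $X_{s,\delta}$ be the open set of points near which such a map exists, and $\Pi_x$ the fiber of $F$ through $x$.
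In (S3) and (S5) we assume $20s\delta<1$.

\begin{enumerate}
\item[(S1)]
$X_{s,0}:=\bigcap_{\delta>0}X_{s,\delta}$ is the set of points whose tangent cone splits off $\mathbb R^s$.
Its complement is countably $(s-1)$-rectifiable.
If the $(a_j)'_p$ form an orthonormal basis of a Euclidean factor of $T_p$, then for every $\delta>0$ the map $F$ is an $(s,\delta)$-strainer map near $p$.
\item[(S2)]
Under convergence of tiny balls $U_i\to U$, points converging to a point of $U_{s,\delta}$ eventually lie in $(U_i)_{s,\delta}$.
\item[(S3)]
There is $c>0$ with the following property.
For $x$ in a compact subset of the domain and all sufficiently small $r$, uniformly in $x$, the set $F(B(x,r))$ contains $B(F(x),cr)$ and $\Pi_x\cap B(x,r)$ is contractible.
\item[(S4)]
For each $x$ and small $r$, the map $(F,\dist_x)$ is an $(s+1,12\delta)$-strainer map on a neighborhood of $\Pi_x\cap B(x,r)\setminus\{x\}$.
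\item[(S5)]
Each point, and each compact fiber, has an open neighborhood $V$ such that $F:V\to F(V)$ is a Hurewicz fibration.
\end{enumerate}

By (S3), the fibers are ENRs.
The next lemma is a standard argument for fibrations; compare \cite{Ra}.

\begin{lem}\label{lem:shift}
If $20s\delta<1$, then $H_*(X,X\setminus\{x\})\cong H_{*-s}(\Pi_x,\Pi_x\setminus\{x\})$.
\end{lem}

\begin{proof}
Choose an open set $V\ni x$ such that $F:V\to D$ is a Hurewicz fibration over a ball $D$ centered at $F(x)$, and put $\Pi=\Pi_x\cap V$.
Since $D$ is metric, there is a lifting function that is stationary on constant paths.
Lifting radial segments gives a fiber homotopy equivalence between $V$ and $D\times\Pi$, in which all maps and homotopies are the identity on $\Pi$.
They therefore preserve the complement of $x$, and the K\"unneth formula gives the claim.
\end{proof}

\subsection{Homology manifolds}

We need a local form of a theorem of Begle \cite{Be}.

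\begin{lem}\label{lem:begle}
Let $(Y_i,v_i)\to(Y,v)$ be a pointed Gromov-Hausdorff convergence of spaces of bounded dimension, and let $\rho>0$.
Suppose that in each of these spaces the closed $2\rho$-ball around the base point is compact, and that all open balls of radius at most $\rho$ centered in the $\rho$-ball are contractible.
If every $B(v_i,\rho)$ is a homology $n$-manifold, then $Y$ has the local homology of $\mathbb R^n$ at $v$.
\end{lem}

\begin{proof}
For $r<\rho/4$ put $A_r=H_*(Y,Y\setminus\bar B(v,r))$, and define $A^i_r$ likewise.
The set $\bar B(v_i,r)$ is a nested intersection of contractible open balls.
By duality, each $A_r^i$ is therefore a copy of $A:=H_*(\mathbb R^n,\mathbb R^n\setminus\{0\})$, and the restriction maps between the $A^i_r$ are isomorphisms.

Extension over skeleta of nerves, as in \cite{Pe}, replaces the Gromov-Hausdorff approximations on the $\rho/2$-balls by continuous maps.
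Their compositions are homotopic to the inclusions by homotopies whose size tends to zero.
Given $\varepsilon>0$, for large $i$ we obtain maps $A_r\to A^i_{r-\varepsilon}$ and $A^i_r\to A_{r-\varepsilon}$ whose compositions are restrictions.

Take $\varepsilon$ small in terms of $0<r'<r<\rho/4$.
Then $A_r\to A_{r'}$ factors as a surjection onto $A$ followed by an injection.
Hence its image is isomorphic to $A$ and does not depend on $r$.
As $r'$ decreases, these images map onto one another, and so isomorphically.
Thus $H_*(Y,Y\setminus\{v\})=\varinjlim A_r\cong A$.
\end{proof}

\begin{lem}\label{lem:finite}
Let $P$ be a compact ENR with the homology of $\mathbb S^n$, where $n\ge2$.
If $P$ is a homology $n$-manifold outside a finite set $C$, then it is a homology $n$-manifold.
\end{lem}

\begin{proof}
Let $C$ have $l\ge1$ points and put $\Omega=P\setminus C$.
Since $H^n_c(\Omega)\cong H^n(P,C)\cong\mathbb Z$, the space $\Omega$ is connected and orientable.
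By duality, $H_j(\Omega)\cong H^{n-j}(P,C)$.
So the reduced homology of $\Omega$ is $\mathbb Z^{l-1}$, concentrated in degree $n-1$.
The exact sequence of the pair shows that
\[H_*(P,\Omega)=\bigoplus_{x\in C}H_*(P,P\setminus\{x\})\]
is $\mathbb Z^l$, concentrated in degree $n$.

A generator of $H_n(P)\cong H_n(P,C)$ restricts to a fundamental class of $\Omega$.
It is thus nonzero at every point of $\Omega$, and hence at every point of $\bar\Omega=P$.
So all $l$ summands are nonzero, and each of them is $\mathbb Z$.
\end{proof}

\section{Examples}\label{sec:ex}

In this section we prove Theorem \ref{thm:ex}.
We use three standard results.
Gluing along isometric convex subsets preserves upper curvature bounds (Reshetnyak).
The Euclidean and spherical cones over a CAT(1) space are CAT(0) and CAT(1), respectively (Berestovskii).
A compact, locally CAT(1) length space is CAT(1) if it has no closed geodesic shorter than $2\pi$.
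See \cite[Chapters II.3, II.4, II.11]{BH}.

Put $n=k-m+1\ge2$.
Fix $0<a<1/10$ and set $\ell=\pi+a$.

\subsection{A sphere with one conical point}

Choose a smooth function $\phi$ on $[0,\ell]$ such that
\begin{gather*}
\phi(r)=2\sin r\ \text{ for }r\le2,\qquad\phi(r)=\sin(\ell-r)\ \text{ near }\ell,\\
\phi''+\phi\ge0,\qquad\phi'<0\ \text{ on }(\pi/2,\ell].
\end{gather*}
To construct it, switch from $2\sin r$ to $\sin(\ell-r)$ at their crossing point in $(2,\pi)$.
The resulting corner is convex.
Smooth it by convolution with a narrow, even, nonnegative kernel, normalized so as to fix $\sin$ and $\cos$.

Let $\Sigma_0$ be the $n$-sphere with the metric $dr^2+\phi(r)^2g_{\mathbb S^{n-1}}$.
Denote the pole $r=0$ by $\eta$ and the pole $r=\ell$ by $\xi$.

\begin{lem}\label{lem:sigma0}
$\Sigma_0$ is a GCAT(1) space, and $\Sigma_0\setminus\{\eta\}$ is a smooth Riemannian manifold.
\end{lem}

\begin{proof}
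Near $\xi$ the metric is round.
Near $\eta$ it is the spherical cone over $2\mathbb S^{n-1}$.
The function $\phi^2+\phi'^2$ equals $4$ on $[0,\pi/2]$, is nonincreasing on $[\pi/2,\ell]$, and ends at $1$.
Hence both $-\phi''/\phi$ and $(1-\phi'^2)/\phi^2$ are at most $1$.
So $\Sigma_0$ is locally CAT(1) and geodesically complete.

A closed geodesic through $\eta$ consists of meridians, and has length at least $2\ell$.
Away from $\eta$, the function $u=\int_{\pi/2}^r\phi$ has Hessian equal to $\phi'$ times the metric.
We have $\phi'=-u$ for $r\le\pi/2$, and $-u\le\phi'<0$ for $r>\pi/2$.
Along a closed geodesic avoiding $\eta$ we therefore have $u''+hu=0$ with $0<h\le1$.
If $u\equiv0$, the geodesic lies in the equator $2\mathbb S^{n-1}$.
Otherwise $u$ changes sign, and consecutive zeros are at least $\pi$ apart by Sturm comparison.
In both cases the length is at least $2\pi$.
\end{proof}

\subsection{Folding}

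Let $J\subset\Sigma_0$ be the shortest path of length $2a$ formed by the initial segments of two opposite meridians at $\eta$.
Identify the points of $J$ that have the same distance from $\eta$.
Let $\Sigma_1$ be the quotient length space and $I$ the image of $J$, a segment of length $a$.

\begin{lem}\label{lem:sigma}
For $\lambda=\pi/(\pi-a)$, the space $\Sigma=\lambda\Sigma_1$ is GCAT(1).
In $\Sigma$ we have
\begin{equation}\label{eq:ant}
I\subset\Ant(\xi)=\bar B(\eta,2\lambda a).
\end{equation}
\end{lem}

\begin{proof}
Near a point of $I\setminus\{\eta\}$, the space $\Sigma_1$ consists of two convex balls glued along a segment.
Near $\eta$, it is the spherical cone over $2\mathbb S^{n-1}$ with two opposite points identified.
These points are at length distance $2\pi$, so this link is locally CAT(1) and has no closed geodesic shorter than $2\pi$.
Thus the link is GCAT(1), and $\Sigma_1$ is locally CAT(1) and geodesically complete.

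A closed geodesic of $\Sigma_1$ disjoint from $I$ has length at least $2\pi$, by Lemma \ref{lem:sigma0}.
Any other closed geodesic has a subarc with endpoints in $I$ and interior outside $I$.
This subarc lifts to a geodesic of $\Sigma_0$, of length $b$ say, with endpoints in $J$.
Since $J$ is convex, $b>\pi$.
The initial part of length $\pi$ is a shortest path, so $\pi\le2a+(b-\pi)$.
Hence all closed geodesics of $\Sigma_1$ have length at least $2\pi-2a$, and $\Sigma$ is CAT(1).

The function $r$ descends to $\Sigma_1$.
The length distances from $\eta$ and $\xi$ in $\Sigma$ are $\lambda r$ and $\lambda(\ell-r)$.
Since $\lambda(\ell-r)\ge\pi$ is equivalent to $r\le2a$, we obtain \eqref{eq:ant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Choose $a$ so small that $2\lambda a<\varepsilon$, and put
\[X=C(\Sigma)\times\mathbb R^{m-2},\qquad E_0=C(I)\times\mathbb R^{m-2}.\]
The complement of $E_0$ is a dense, connected, smooth Riemannian $k$-manifold.
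Near a relative interior point of $E_0$, the space $X$ consists of two $k$-manifolds glued along an $m$-manifold.
Since $m<k$, the $k$-th local homology there has rank at least two.
As $E$ is closed, $E=E_0$.
This proves (1).

By \eqref{eq:ant}, the shortest path from $\xi$ to any point of $C(I)$ passes through $o$.
Hence $(o,y)$ is the point of $E$ closest to $(\xi,y)$, for each $y\in\mathbb R^{m-2}$.
The corresponding normal direction is $\xi$, and (2) follows from \eqref{eq:ant}.

For (3), let $D\neq\emptyset$ be an extremal subset.
All directions at points of $X\setminus E$ are regular, so $D$ has no normal directions there.
Taking closest points shows that $D$ has no boundary points in $X\setminus E$.
Therefore $D=X$ or $D\subset E$.

Suppose $D\subset E$, and let $p=(x,y)$ be a point of $D$ closest to $q=(\xi,0)$.
Then $q'_p$ is a normal direction of $D$.
It has the form $(\cos t\cdot\zeta,w)$ with $\cos t>0$ and $w\in\mathbb R^{m-2}$, where $\zeta$ is the direction from $x$ to $\xi$ in $C(\Sigma)$.
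Its antipodes are the directions $(\cos t\cdot\bar\zeta,-w)$ with $\bar\zeta\in\Ant(\zeta)$.
If $x\neq o$, then $\zeta$ is radial and has a unique antipode.
If $x=o$, then $\zeta=\xi$ and \eqref{eq:ant} applies, with $2\lambda a<\pi/2$.
In either case $q'_p$ is regular, a contradiction.
\end{proof}

\begin{rem}
For $n=2$, one may take for $\Sigma_0$ the spherical suspension over a circle of length $4\pi$.
The same argument gives $I\subset\Ant(\xi)=\bar B(\eta,\lambda a)$, and so (1) and (2) still hold.
The resulting counterexample to Fujioka's question is defined for every $k\ge3$ and is Euclidean polyhedral after no further change exactly when the rescaled link is replaced by a piecewise spherical one; we will not need this variant.
\end{rem}

\section{Spaces of directions}\label{sec:dir}

Throughout this section, $\Sigma$ is a compact GCAT(1) space, $K=C(\Sigma)$, and $\xi\in\Sigma$ is a point such that
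\begin{equation}\tag{H}\label{eq:H}
\begin{gathered}
\xi\text{ belongs to no tripod, and}\\
W=\{x\in K\mid\langle x,\xi\rangle>0\}\text{ is a homology $k$-manifold.}
\end{gathered}
\end{equation}
Note that $W$ is contractible.
The second condition says that $B(\xi,\pi/2)$ is a homology $(k-1)$-manifold.

\subsection{Low dimensions}

\begin{prop}\label{prop:low}
If $k\le2$, then $\Sigma$ consists of two points or is a circle shorter than $3\pi$.
In particular, it contains no tripod.
\end{prop}

\begin{proof}
If $k=1$, then $\xi$ is isolated, so $\Ant(\xi)=\Sigma\setminus\{\xi\}$.
This set contains no antipodal pair.
By geodesic completeness it is a single point.

Let $k=2$.
Call a point of $\Sigma$ \textit{ordinary} if it is a $1$-manifold point.
All points of $B(\xi,\pi/2)$ are ordinary.
Take a geodesic $\sigma:\mathbb R\to\Sigma$ with $\sigma(0)=\xi$.
If all points of $\sigma$ are ordinary, then every geodesic from $\xi$ follows $\sigma$, and the component of $\xi$ is a circle.
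Since $\xi$ belongs to no tripod, there is no other component and the length is less than $3\pi$.

Otherwise, let $v=\sigma(\alpha)$ be a non-ordinary point with $|\alpha|$ minimal.
We may assume $\alpha\ge\pi/2$.
The arc $J=\sigma((0,\alpha))$ is open in $\Sigma$, with boundary $\{\xi,v\}$.
By Lemma \ref{lem:tripod}, there is a tripod in the space of directions at $v$.
So there is a geodesic $\gamma:[-\pi,\pi]\to\Sigma$ with $\gamma(0)=v$, neither half of which starts along $J$.
Since $J$ is open, each half prolongs $\sigma|_{[0,\alpha]}$ as a geodesic.
Put
\[\beta=|\xi v|=\min\{\alpha,\pi\},\qquad r=\pi-\beta\le\beta.\]
Then $\gamma(\pm r)\in\Ant(\xi)$.

Let $D$ consist of $\xi$ and the points of $B(\xi,\pi)$ whose shortest path from $\xi$ does not start along $J$.
It is relatively open in $\Sigma\setminus J$.
It contains no antipodal pair, because $D\setminus\{\xi\}\subset B(\sigma(-\pi/2),\pi/2)$.

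Suppose $r\le|t|\le\beta$.
Then $\gamma(t)\notin J$, since $\gamma$ could enter $J$ only through $\xi$, and $|v\xi|=\beta$.
A shortest path from $\xi$ to $\gamma(t)$ starting along $J$ would thus pass through $v$ and have length $\alpha+|t|\ge\pi$.
Hence $\gamma(t)\in\Ant(\xi)\cup D$.

For $t\in[r,\beta]$, the points $\gamma(t)$ and $\gamma(t-\pi)$ are antipodal, so exactly one of them lies in $D$.
Therefore $[r,\beta]$ is the disjoint union of the relatively open sets
\[\{t\mid\gamma(t)\in D\}\quad\text{and}\quad\{t\mid\gamma(t-\pi)\in D\}.\]
The first contains $\beta$ and the second contains $r$.
This contradicts connectedness.
\end{proof}

\subsection{A sphere theorem}

\begin{prop}\label{prop:sph}
Let $k\ge3$.
Then $\Sigma$ is homotopy equivalent to $\mathbb S^{k-1}$ in either of the following cases:
\begin{enumerate}
\item $\xi$ is regular;
\item $K$ is a homology $k$-manifold outside a closed set of dimension at most $k-2$.
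\end{enumerate}
\end{prop}

Let $\eta$ be the endpoint of a geodesic of length $\pi$ from $\xi$.
By \eqref{eq:H},
\begin{equation}\label{eq:cover}
\Sigma=B(\xi,\pi)\cup B(\eta,\pi),
\end{equation}
and so $\Sigma$ is connected.
The following lemma is the main step.
Its final calculation is the zero-divisor argument of Farber \cite{Fa}; compare \cite{GLO}.

\begin{lem}\label{lem:cup}
Let $\mathbb F$ be a field.
Let $\omega\in\tilde H^{k-1}(\Sigma;\mathbb F)\cong H^k_c(K;\mathbb F)$ be the image of the orientation class in $H^k_c(W;\mathbb F)$.
If $\omega\neq0$, then $\omega$ spans $\tilde H^*(\Sigma;\mathbb F)$.
\end{lem}

\begin{proof}
All coefficients are in $\mathbb F$.
For $x\in K$ and $t\ge0$, let $\Phi_t(x)$ be twice the midpoint of $x$ and $t\xi$.
This depends continuously on $(t,x)$.
The points $x$ and $\xi$ lie in a flat sector or a line, and there $\Phi_t(x)=x+t\xi$.
Thus $\Phi_t(x)$ is at distance $t$ from $x$, and
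\[\langle\Phi_t(x),\xi\rangle=\langle x,\xi\rangle+t,\qquad|\Phi_t(x)|^2=|x|^2+2t\langle x,\xi\rangle+t^2.\]
In particular,
\begin{equation}\label{eq:norm}
\Phi_t(x)=\Phi_t(y)\ \Longrightarrow\ |x|=|y|.
\end{equation}

Suppose that $x,y\in\Sigma$ are antipodal and $\Phi_1(x)=\Phi_1(y)$.
This point is then the midpoint $o$ of $x$ and $y$.
Hence $x,y\in\Ant(\xi)$, contrary to \eqref{eq:H}.
By compactness, there is $T>1$ such that $\Phi:=\Phi_T$ also identifies no antipodal pair of $\Sigma$.
Thus $\Sigma\times\Sigma$ is covered by the open sets
\[P=\{(x,y)\mid|xy|<\pi\},\qquad P'=\{(x,y)\mid\Phi(x)\neq\Phi(y)\}.\]

The map $\Phi$ sends $\bar B(o,1)$ into $W$.
By \eqref{eq:norm}, only $o$ is sent to $w:=T\xi$.
Let $\theta$ be the orientation class in $H^{k-1}(K\setminus\{w\})\cong H^{k-1}(W\setminus\{w\})$.
For $0\le t\le T$ we have $w=\Phi_t((T-t)\xi)$, so by \eqref{eq:norm} the map $\Phi_t$ omits $w$ on $K\setminus\bar B(o,T)$.
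On this set, $\Phi$ is therefore homotopic to the inclusion into $K\setminus\{w\}$.
It follows that $(\Phi|_\Sigma)^*\theta=\pm\omega$.

Let $\Delta\subset W\times W$ be the diagonal.
Its Thom class, the Poincar\'e dual of its fundamental class, corresponds to a class $\tau\in H^{k-1}(W\times W\setminus\Delta)$.
This class restricts to $\pm\theta$ on each of the two slices through $(w,w)$.
By \eqref{eq:norm}, the maps
\[(x,y)\mapsto(\Phi(x),\Phi(ty)),\qquad0\le t\le1,\]
send $P'$ into $W\times W\setminus\Delta$.
Taking $t=0$ shows that $(\Phi\times\Phi)^*\tau=\pm\omega\times1$ on $P'$.
By symmetry, it also equals $\pm1\times\omega$.
So for a suitable sign, $\omega\times1\pm1\times\omega$ vanishes on $P'$.

On $P$ the two projections to $\Sigma$ are homotopic along shortest paths.
Thus $\alpha\times1-1\times\alpha$ vanishes on $P$, for any class $\alpha$ of positive degree.
Since $P$ and $P'$ cover $\Sigma\times\Sigma$,
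\[(\omega\times1\pm1\times\omega)\smile(\alpha\times1-1\times\alpha)=0.\]
The K\"unneth components with both degrees positive give $\omega\times\alpha=\pm\alpha\times\omega$.
As $\omega\neq0$, the class $\alpha$ is a multiple of $\omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sph}]
By \eqref{eq:cover}, $\Sigma$ has the homotopy type of a suspension, so it is simply connected if $H_1(\Sigma)=0$.
By Whitehead's theorem, it suffices to show that $\Sigma$ has the homology of $\mathbb S^{k-1}$.
All its homology groups are finitely generated, since it is a compact ENR.

(1)
By \eqref{eq:sym}, there is $\zeta\in\Sigma$ such that $A=\Ant(\zeta)$ lies in $B=B(\xi,\pi/2)$.
Since $\Sigma\setminus A=B(\zeta,\pi)$ is contractible, the composition
\[H^*(\Sigma,\Sigma\setminus A)\to H^*_c(B)\to\tilde H^*(\Sigma)\]
is an isomorphism.
The middle term is $\mathbb Z$, in degree $k-1$, and is generated by the local class at any point of $A$.
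So the first arrow is onto, and both arrows are isomorphisms.

(2)
Let $\Omega\supset W$ be an open subset of $K$ that is a homology $k$-manifold, with $\dim(K\setminus\Omega)\le k-2$.
Then $H^k_c(\Omega)\cong H^k_c(K)$, with any coefficients.
The map $H^k_c(W;\mathbb F_2)\to H^k_c(\Omega;\mathbb F_2)$ is injective.
By Lemma \ref{lem:cup}, $\Sigma$ has the mod $2$ cohomology of $\mathbb S^{k-1}$.

In particular $H^{k-2}(\Sigma;\mathbb F_2)=0$, so $H^k_c(\Omega)\cong H^{k-1}(\Sigma)$ has no $2$-torsion.
Hence $\Omega$ is orientable, and $\omega\neq0$ over every field.
By Lemma \ref{lem:cup}, $\Sigma$ has the cohomology of $\mathbb S^{k-1}$ over every field, and thus over $\mathbb Z$.
\end{proof}

\section{Exceptional points}\label{sec:exc}

In this section we prove Theorem \ref{thm:main}.
Let $X$, $k$, $E$, and $N$ be as in its statement.
The first lemma is taken from the proof of \cite[Theorem 1.2]{F:ext}.

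\begin{lem}\label{lem:half}
If $\xi$ is a normal direction of $E$ at $p$ that belongs to no tripod, then $(\Sigma_p,\xi)$ satisfies \eqref{eq:H}.
\end{lem}

\begin{proof}
Write $\xi=q'_p$ as in Definition \ref{dfn:ext}, and let $v\in T_p$ satisfy $\langle v,\xi\rangle>0$.
By (G1), a small ball around $v$ is a limit of rescaled balls near $p$ on which $\dist_q<|pq|$.
These balls lie in $X^k_{\tp}$, so (G3) applies.
\end{proof}

The theorem will follow from a restriction on the Euclidean factors of $T_p$.

\begin{prop}\label{prop:key}
Let $\xi$ be a normal direction of $E$ at $p$ that belongs to no tripod.
Then $k\ge3$.
Moreover, $T_p$ has no factor $\mathbb R^{m-1}$ orthogonal to $\xi$ in either of the following cases:
\begin{enumerate}
\item $m=k-1$;
\item $1\le m\le k-2$ and $\mathcal H^{m+1}(E)=0$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of the first assertion and of case (1)]
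The point $p$ lies in $\overline{X^k_{\tp}}\setminus X^k_{\tp}$, so it is not a manifold point of any dimension.
By Lemma \ref{lem:tripod}, $\Sigma_p$ contains a tripod.
Lemma \ref{lem:half} and Proposition \ref{prop:low} now give $k\ge3$.

Suppose $T_p=\mathbb R^{k-2}\times C(\Lambda)$ with $\xi\in\Lambda$.
Then $(\Lambda,\xi)$ satisfies \eqref{eq:H} with $2$ in place of $k$, so $\Lambda$ contains no tripod.
But the Euclidean components of a tripod in $\Sigma_p$ are pairwise opposite, and therefore zero.
Thus every such tripod lies in $\Lambda$, a contradiction.
\end{proof}

\subsection{Singularities in fibers}\label{sec:fib}

In this subsection we assume that $1\le m\le k-2$ and $\mathcal H^{m+1}(E)=0$, and we put $\delta=1/(20(m+2))$.
Let $Z\subset E$ be the set of points at which the local homology of $X$ differs from that of $\mathbb R^k$.
The main difficulty is that $Z$ need not be closed.

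A \textit{blow-up limit} of $X$ is a pointed limit of $(\lambda_iX,x_i)$, where $\lambda_i\to\infty$ and $x_i$ converges in $X$.
It is a GCAT(0) space.
For tangent cones and $m=k-2$, part (2) below is close to \cite[Theorem 1.3]{N}.

\begin{lem}\label{lem:strained}
\begin{enumerate}
\item $Z\cap X_{m+1,\delta}=\emptyset$.
\item Every blow-up limit of $X$ is a homology $k$-manifold outside a closed set of dimension at most $m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1)
Let $F$ be an $(m+1,\delta)$-strainer map near $z$.
Since $F$ is Lipschitz, the image of $E$ has measure zero.
By (S3), there are $z_i\to z$ whose fibers avoid $E$, and these fibers converge to $\Pi_z$ near $z$.
They are homology $(k-m-1)$-manifolds by Lemma \ref{lem:shift}.
Lemmas \ref{lem:begle} and \ref{lem:shift} show that $z\notin Z$.

(2)
Let $Y$ be a blow-up limit.
By (S1), the closed set $Y\setminus Y_{m+1,\delta}$ has dimension at most $m$.
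By (S2), a small ball around any other point of $Y$ is a limit of rescaled balls in $X_{m+1,\delta}$.
These are homology $k$-manifolds by (1), and (G3) applies.
\end{proof}

\begin{lem}\label{lem:closed}
If $F$ is an $(m-1,\delta/144)$-strainer map, then $Z$ meets each fiber of $F$ in a relatively closed set.
\end{lem}

\begin{proof}
Let $x\notin Z$.
Take $r$ small as in (S3) and (S4), and put $\Pi^*=\Pi_x\cap B(x,r)\setminus\{x\}$.
By (S3) and Lemma \ref{lem:shift}, $\Pi^*$ has the homology of $\mathbb S^{k-m}$.

The fibers $P_t$ of the proper map $\dist_x:\Pi^*\to(0,r)$ are compact fibers of the $(m,\delta/12)$-strainer map $(F,\dist_x)$.
By (S5), this proper map is a Hurewicz fibration locally over the base, and hence globally.
So each $P_t$ has the homology of $\mathbb S^{k-m}$.

By (S4), every point of $P_t$ has a punctured neighborhood in $P_t$ contained in $X_{m+1,\delta}$.
Hence $Z\cap P_t$ is finite, by Lemma \ref{lem:strained}(1).
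Outside this finite set, $P_t$ is a homology $(k-m)$-manifold by Lemma \ref{lem:shift}.
Since $k-m\ge2$, Lemmas \ref{lem:finite} and \ref{lem:shift} give $Z\cap P_t=\emptyset$.
Thus $Z$ misses $\Pi_x\cap B(x,r)$.
\end{proof}

Next we show that $Z$ descends along fibers at a definite rate.

\begin{lem}\label{lem:descent}
Suppose that $\xi=q'_p$ belongs to no tripod.
Suppose also that $(a_1)'_p,\dots,(a_{m-1})'_p$ is an orthonormal basis of a Euclidean factor of $T_p$ orthogonal to $\xi$, and put $F=(\dist_{a_1},\dots,\dist_{a_{m-1}})$.
Then there are $0<c<1$ and a neighborhood $U$ of $p$ such that every $z\in Z\cap U$ is a limit of points $w\in Z\cap\Pi_z$ with
\[|qw|<|qz|-c|zw|.\]
\end{lem}

\begin{proof}
If not, there are $z_i\in Z$ converging to $p$ such that
\begin{equation}\label{eq:nodescent}
|qw|\ge|qz_i|-|z_iw|/i\qquad\text{for all }w\in Z\cap\Pi_{z_i}\text{ close to }z_i.
\end{equation}
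Pass to a subsequence, and let $\psi:\Sigma_p\to\Sigma_\infty$ be the map given by (G2).
Since $z_i\in Z$, the space $\Sigma_\infty$ does not have the homology of $\mathbb S^{k-1}$.
As $\psi$ is surjective and $1$-Lipschitz, $\xi_\infty=\psi(\xi)$ belongs to no tripod.

Let $e=(a_j)'_p$ and let $\bar e$ be its opposite, so that $|ex|+|x\bar e|=\pi$ for all $x\in\Sigma_p$.
Then $|\psi(e)y|+|y\psi(\bar e)|\le\pi$ for all $y\in\Sigma_\infty$.
Taking for $y$ an antipode of $\psi(e)$ shows that $\psi(e)$ and $\psi(\bar e)$ are antipodal, so equality holds for all $y$.
Hence they span a line factor of $C(\Sigma_\infty)$, and $\psi$ preserves distances from $e$.
It follows that
\[C(\Sigma_\infty)=\mathbb R^{m-1}\times C(\Lambda),\qquad\xi_\infty\in\Lambda,\]
where the $\psi((a_j)'_p)$ form an orthonormal basis of the first factor.

By (G1), we can choose $\lambda_i\to\infty$ so fast that the following hold.
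The inequality \eqref{eq:nodescent} is valid on $B(z_i,i/\lambda_i)$.
The spaces $(\lambda_iX,z_i)$ converge to $C(\Sigma_\infty)$.
The maps $\lambda_i(F(z_i)-F)$ converge to the projection onto $\mathbb R^{m-1}$, and the functions $\lambda_i(\dist_q-|qz_i|)$ converge to $-\langle\cdot,\xi_\infty\rangle$.
By (S1) and (S3), the rescaled fibers $\lambda_i\Pi_{z_i}$ converge to $\{0\}\times C(\Lambda)$, and their balls of bounded size are eventually contractible.

Let $v\in C(\Lambda)$ satisfy $\langle v,\xi_\infty\rangle>0$, and take $v_i\in\lambda_i\Pi_{z_i}$ converging to $v$.
By \eqref{eq:nodescent}, for large $i$ a ball of fixed small radius around $v_i$ in $\lambda_i\Pi_{z_i}$ avoids $Z$.
This ball is a homology $(k-m+1)$-manifold by Lemma \ref{lem:shift}.
By Lemma \ref{lem:begle}, $C(\Lambda)$ has the local homology of $\mathbb R^{k-m+1}$ at $v$.

Consequently $(\Sigma_\infty,\xi_\infty)$ satisfies \eqref{eq:H}.
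By Lemma \ref{lem:strained}(2) and Proposition \ref{prop:sph}(2), $\Sigma_\infty$ is homotopy equivalent to $\mathbb S^{k-1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}(2)]
Suppose that such a factor exists.
Write $\xi=q'_p$ as in Definition \ref{dfn:ext}, and choose $F$, $c$, and $U$ as in Lemma \ref{lem:descent}.
By (S1), we may assume that $F$ is an $(m-1,\delta/144)$-strainer map on $U$.
Take $r>0$ such that $\bar B(p,2r)$ is a compact subset of $U$ and $\dist_q\ge|pq|$ on $E\cap\bar B(p,2r)$.

Suppose there is $z\in Z$ with $|pz|<cr$.
By Lemma \ref{lem:closed}, the set
\[Q=\{w\in Z\cap\Pi_z\cap\bar B(z,r)\mid|qw|\le|qz|-c|zw|\}\]
is compact, and it contains $z$.
Let $w$ minimize $\dist_q$ on $Q$.
If $|zw|<r$, then Lemma \ref{lem:descent} at $w$ gives a point of $Q$ closer to $q$.
Thus $|zw|=r$, and $|qw|\le|qz|-cr<|qp|$.
This contradicts the choice of $r$, since $w\in E$.

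Hence $B(p,cr)$ is a homology $k$-manifold.
By (G4), a punctured neighborhood of $p$ lies in $X^k_{\tp}$.
By Lemmas \ref{lem:half} and \ref{lem:strained}(2) and Proposition \ref{prop:sph}(2), we also have $p\in X^k_{\hom}$.
So $p$ lies in the interior of $X^k_{\hom}$, which is $X^k_{\tp}$.
This contradicts $p\in E$.
\end{proof}

\subsection{Rectifiability}

We now drop the assumptions of Subsection \ref{sec:fib}.
The last lemma adapts the classical argument for sets whose contingents lie in half-spaces \cite[Chapter IX]{Sa}.

\begin{lem}\label{lem:rect}
Let $s\ge1$.
Let $S$ be the set of points $p\in E$ such that the maximal Euclidean factor of $T_p$ is $\mathbb R^s$, and some normal direction of $E$ at $p$ is not orthogonal to it.
Then $S$ is countably $(s-1)$-rectifiable.
\end{lem}

\begin{proof}
By (S1), it suffices to treat $S'=S\setminus X_{s+1,\delta}$ for a fixed $\delta>0$.
Let $p\in S'$.
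Choose an orthonormal basis $e_1,\dots,e_s$ of the Euclidean factor such that $e_s$ is the normalized Euclidean component of a normal direction.

Let $v$ be a limit of directions $(x_i)'_p$, where $x_i\in S'\setminus\{p\}$ and $x_i\to p$.
If $v\notin\mathbb R^s$, the tangent cone of $T_p$ at $v$ splits off $\mathbb R^{s+1}$.
Then (S2) gives $x_i\in X_{s+1,\delta}$ for large $i$, which is false.
So $v\in\mathbb R^s$, and $\langle v,e_s\rangle\le0$ by the local minimum property.
Hence either $\langle v,e_s\rangle\le-1/\sqrt2$, or the component of $v$ orthogonal to $e_s$ has norm at least $1/\sqrt2$.

From a fixed countable dense subset of $X$, choose points $a_1,\dots,a_s$ near $p$ with $(a_j)'_p$ sufficiently close to $e_j$.
Put $G=(\dist_{a_1},\dots,\dist_{a_{s-1}})$.
By (G1), there is a rational $\rho>0$ such that every $x\in S'\cap B(p,\rho)$ satisfies
\begin{equation}\label{eq:alt}
|a_sx|>|a_sp|\quad\text{or}\quad|G(x)-G(p)|\ge|px|/2.
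\end{equation}

Divide $S'$ into countably many pieces, on each of which $(a_1,\dots,a_s,\rho)$ is constant and the diameter is less than $\rho$.
Two points of one piece can be labeled $p$ and $x$ so that $|a_sx|\le|a_sp|$.
The second alternative in \eqref{eq:alt} then holds.
Thus $G$ is a bi-Lipschitz embedding of the piece into $\mathbb R^{s-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:key}, $N$ is empty for $k\le2$, so let $k\ge3$.
To prove (1), put $m=k-1$.
To prove (2), we may assume $m\le k-2$, since otherwise it follows from (1).

Let $p\in N$, let $\xi$ be a normal direction at $p$ that belongs to no tripod, and let $\mathbb R^s$ be the maximal Euclidean factor of $T_p$.
If $s\ge m$, this factor contains an $(m-1)$-dimensional subspace orthogonal to $\xi$.
So Proposition \ref{prop:key} shows that either $s\le m-2$, or $s=m-1$ and $\xi$ is not orthogonal to $\mathbb R^s$.
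For $m=1$ neither is possible, and $N=\emptyset$.
For $m\ge2$, the points of the first kind form a countably $(m-2)$-rectifiable set by (S1).
So do the points of the second kind, by Lemma \ref{lem:rect}.
This proves (1) and (2).

In the first case of (3), apply Lemma \ref{lem:half} and Proposition \ref{prop:sph}(1) to the regular normal direction.
In the second case, apply Lemma \ref{lem:half}, Lemma \ref{lem:strained}(2) with $m=k-2$, and Proposition \ref{prop:sph}(2).
\end{proof}

Corollary \ref{cor:main} follows at once.
For its part (3), note that $E$ is disjoint from $X^k_{\hom}$ when the latter is open.

\end{document}
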